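\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\ii}{\mathrm i}
\newcommand{\ot}{\otimes}
\newcommand{\sq}{\sqrt q\,}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rphis}[5]{\,{}_{#1}\varphi_{#2}\!\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;q,#5\right)}

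\begin{document}
\title[Coupling coefficients for $N$-fold tensor products]{Coupling coefficients for $N$-fold tensor products of quantum $\mathrm{SU}(2)$ representations and $q$-Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a tensor product of $N$ infinite dimensional irreducible representations of the $\mathrm{SU}(2)$ quantum group, Koornwinder's element $\rho_{\tau,\si}$ has $N+1$ natural eigenbases. We determine the coupling coefficients between any two of them, for all $N\geq2$ and all representation labels, on the discrete as well as the continuous spectrum. They are products of $q$-Meixner functions and their limit cases, except for one pair of bases, where a single sum remains. For $N=2$ this sum is a $\mathrm{GL}(3)$ $q$-Whittaker function. The proof rests on an Erd\'elyi-type formula, with a free parameter, for the $q$-Meixner transform.
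\end{abstract}

\maketitle

\section{Introduction}

The quantized function algebra of $\mathrm{SU}(2)$ has a circle of infinite dimensional irreducible $*$-representations $\pi_\phi$, and their tensor products are a source of identities for $q$-special functions. Koornwinder \cite{Koo91} decomposed $\pi_\phi\ot\pi_\psi$ by means of Wall polynomials. In \cite{Koo93} he introduced the self-adjoint elements $\rho_{\tau,\si}$, which Koelink and Verding \cite{KV} diagonalized in $\pi_\phi$. In a tensor product the spectrum of $\rho_{\tau,\si}$ has infinite multiplicity. Each order of coupling the factors then gives its own eigenbasis, and one asks for the coupling coefficients between these bases.

The results closest to ours are due to Groenevelt. The main theorem of \cite{G14}, Theorem 6.4, states that for $\pi_0^{\ot3}$ the coupling coefficients on the continuous spectrum are the $q$-Meixner functions of \cite{GK}. For $\pi_0^{\ot2}$ that paper constructs three eigenbases. Two of the transitions between them are evaluated, again on the continuous spectrum, and the third is left as an infinite sum. An arbitrary number of factors $\pi_0$ is treated in \cite{G18}, but only in the degenerate case $\tau=\si=\infty$, where the coefficients are products of Hahn--Exton $q$-Bessel functions.

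Here we consider $\pi_{\phi_1}\ot\dots\ot\pi_{\phi_N}$ for arbitrary $N\geq2$, arbitrary labels $\phi_h$ and arbitrary real $\tau,\si$. Coupling the first $j$ factors from the left and the others from the right gives an eigenbasis for each $j=0,\dots,N$. Our main result, Theorem \ref{thm:main}, gives the coupling coefficients between any two of these bases on the whole spectrum. This includes the eigenvalues outside $[-1,1]$, which are present as soon as $|\tau|+|\si|>1$. Theorems 5.4 and 6.4 of \cite{G14} correspond to neighbouring bases for $N=2,3$, with $\phi_h=0$, on the continuous spectrum. For larger $N$ we obtain an orthonormal basis of multivariate $q$-Meixner functions. The passage from three to $N$ factors follows a known pattern, see \cite{Ro}, \cite{G18}, and most of the work lies in the elementary steps.

We also identify the sum left open in \cite{G14}. By Theorem \ref{thm:Whittaker}, on the continuous spectrum it is a joint eigenfunction of the $q$-Toda operators for $\mathrm{GL}(3)$, and on one of its four lattices it is a Macdonald polynomial at $t=0$. The difference $\phi_1-\phi_2$ supplies the third spectral variable, so here the representation labels contribute more than a phase.

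The analytic input is Theorem \ref{thm:Erdelyi}, which extends the $q$-integral identity \cite[Theorem 6.6]{G14} by one continuous parameter. It is a $q$-analog of Erd\'elyi's formula for the Hankel transform of a product of two Laguerre polynomials. At the level of Wall polynomials such a formula was proved by De Commer and Koelink \cite{DCK}, who suggested that the non-standard Podle\'s spheres might yield a similar result. As in \cite{DC}, \cite{DCK}, we work with representations of quantum spheres.

Section \ref{sec:SU2} introduces the algebra and the two spheres attached to $\tau$ and $\si$. In Section \ref{sec:CGC} we recall the Clebsch--Gordan coefficients of \cite{G14} and define the eigenbases. Section \ref{sec:three} treats the recoupling of one interior factor, Section \ref{sec:N} contains the main theorem, and Section \ref{sec:two} is about $q$-Whittaker functions. Two computations with $q$-series are placed in the appendix.

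\medskip
\noindent\textbf{Notation.}
We fix $0<q<1$, put $\N=\{0,1,2,\dots\}$, and follow \cite{GR} for $q$-series, omitting the base from $q$-shifted factorials. Thus $(a)_n=(a;q)_n$ for $n\in\Z\cup\{\infty\}$, $(a,b)_n=(a)_n(b)_n$ and $(au^{\pm1})_n=(au,a/u)_n$. The same abbreviations apply to $\te(a)=(a,q/a)_\infty$, which satisfies
\begin{equation}\label{eq:theta}
\te(aq^k)=(-a)^{-k}q^{-\binom k2}\te(a),\qquad k\in\Z.
\end{equation}
Further, $\mu_u=\frac12(u+u^{-1})$, $\check\la=-1/\la$, $d_\pm=\max(\pm d,0)$, $q^\infty=0$ and $\ii=\sqrt{-1}$. Results of \cite{G14} are numbered as in its arXiv version.

\section{The $\mathrm{SU}(2)$ quantum group}\label{sec:SU2}

We take $\sqrt q$ as deformation parameter, so our $q$ is the $q^2$ of \cite{G14}. Let $\mathcal A$ be the unital $*$-algebra with generators $\al,\ga$ and relations
\[
\al\ga=\sq\ga\al,\quad \al\ga^*=\sq\ga^*\al,\quad \ga\ga^*=\ga^*\ga,\quad
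\al^*\al+\ga^*\ga=1=\al\al^*+q\ga^*\ga .
\]
Tensor products of representations are formed with the comultiplication
\[
\De(\al)=\al\ot\al-\sq\ga^*\ot\ga,\qquad \De(\ga)=\ga\ot\al+\al^*\ot\ga .
\]
For $\phi\in\R$ the representation $\pi_\phi$ on $\ell^2(\N)$ is given by $\al e_m=\sqrt{1-q^m}\,e_{m-1}$ and $\ga e_m=e^{\ii\phi}q^{m/2}e_m$. We also write $\pi_\phi$ for its representation space.

\subsection{Special elements}
Fix $\tau,\si\in\R$. Put $\La_\tau=\{q^{-\tau/2},-q^{\tau/2}\}$ and $[\tau]=q^{-\tau/2}-q^{\tau/2}$, so that $\La_\tau=\{\la,\check\la\}$ and $[\tau]=\la+\check\la$ for either $\la\in\La_\tau$. The elements
\[
A=[\tau]\ga^*\ga+\ii(\ga^*\al-\al^*\ga),\qquad X=\al^2-\ii\sq[\tau]\ga\al+\sq\ga^2
\]
generate a Podle\'s sphere \cite{Po}, and $A$ is a multiple of the element $\rho_{\tau,\infty}$ of \cite{G14}. With $Q(y)=1+[\tau]y-y^2$ and $D=(1+q)A-[\tau]$, the defining relations give
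\begin{equation}\label{eq:sphere}
A^*=A,\qquad XA=qAX,\qquad X^*X=Q(A),\qquad XX^*=Q(qA),
\end{equation}
\begin{equation}\label{eq:coaction}
\begin{split}
\De(A)&=A\ot1-D\ot\ga^*\ga+\ii X\ot\ga^*\al-\ii X^*\ot\al^*\ga,\\
\De(X)&=X\ot\al^2+\ii\sq D\ot\ga\al+\sq X^*\ot\ga^2.
\end{split}
\end{equation}
Let $B,Y$ be obtained from $A,X$ by replacing $\tau$ by $\si$ and interchanging $\ga$ and $\ga^*$. Koornwinder's element $\rho=\rho_{\tau,\si}$ is given by
\[
2\rho=X+X^*-\sq[\si]A=Y+Y^*-\sq[\tau]B,
\]
and \eqref{eq:coaction} implies
\begin{equation}\label{eq:Drho}
2\De(\rho)=X\ot Y+X^*\ot Y^*+\sq\big((1+q)A\ot B-[\si]A\ot1-[\tau]\,1\ot B\big).
\end{equation}
The $*$-automorphism $\al\mapsto\al$, $\ga\mapsto\ga^*$ reverses the comultiplication. Hence every statement below has a \emph{mirror image}, in which the order of the tensor factors is reversed, $(\tau,A,X)$ is interchanged with $(\si,B,Y)$, and each $\phi$ changes sign.

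\subsection{Representations of the spheres}
By a $\tau$-module we mean a $*$-representation of the $*$-algebra generated by $A,X$, and by a $\si$-module one of the $*$-algebra generated by $B,Y$. For $\la\in\La_\tau$ let $H_\la$ be the $\tau$-module with orthonormal basis $\{f_n\}_{n\in\N}$ and
\[
Af_n=\la q^nf_n,\qquad Xf_n=\sqrt{Q_n}\,f_{n-1},\qquad Q_n=Q(\la q^n)=(1-q^n)(1+\la^2q^n).
\]
The $\si$-modules $H_\xi$, $\xi\in\La_\si$, are defined likewise. The counit gives a one-dimensional module $\C f_\infty$, on which $A,B$ act as $0$ and $X,Y$ as $1$. By \eqref{eq:coaction}, $H\ot\pi_\phi$ is a $\tau$-module if $H$ is one. By \eqref{eq:Drho}, $\rho$ acts on the tensor product of a $\tau$-module and a $\si$-module.

\section{Clebsch--Gordan coefficients}\label{sec:CGC}

The two propositions in this section are essentially contained in \cite{KV} and \cite[\S\S3--4]{G14}. We include proofs because we need the exact phases and ranges of the labels.

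\subsection{$(\tau,\infty)$-Clebsch--Gordan coefficients}
For $t>0$ let $\Om_t=-q^\N\cup tq^\Z$. Given $\la\in\La_\tau$, each $\om\in\Om_{\la^2}$ can be written uniquely as
\[
\om=\la\nu q^l,\qquad \nu\in\La_\tau,\quad l\in\Z,
\]
where $l\geq0$ if $\nu\neq\la$. For $n,m\in\N$ put $j=l+m-n$ and $y=\nu q^j$. We define $C^\la_{n,m}(\om)=0$ if $j<0$, and otherwise
\begin{equation}\label{eq:C}
C^\la_{n,m}(\om)=\la^{-m}\sqrt{\frac{|\la y|\,q^{\binom m2}(-q\la^2)_n\,(-q\la^2,-q\om,qy/\la)_\infty}{(q)_n(q)_m\,(-q\la y)_\infty\,\te(-\la^2)}}
\rphis21{q^{-n},\la/y}{-q\la^2}{-q\om}.
\end{equation}

\begin{prop}\label{prop:CG}
\leavevmode
\begin{enumerate}[(i)]
\item The vectors
\[
V_j^\om=\sum_{m-n=j-l}(-\ii)^me^{\ii(2n-m)\phi}\,C^\la_{n,m}(\om)\,f_n\ot e_m,\qquad \om=\la\nu q^l\in\Om_{\la^2},\ j\in\N,
\]
form an orthonormal basis of $H_\la\ot\pi_\phi$. For each $\om$ the map $f_j\mapsto V_j^\om$ embeds $H_\nu$ as a $\tau$-module.
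\item The limits $E^\nu_{j,m}=\lim_{n\to\infty}C^\nu_{n,m}(\nu^2q^{j+n-m})$ exist, and the maps
\[
f_j\mapsto\sum_{m\in\N}(-\ii)^me^{\ii(m-2j)\phi}E^\nu_{j,m}\,e_m
\]
identify $\bigoplus_{\nu\in\La_\tau}H_\nu$ with $\pi_\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $v_{n,m}=(-\ii e^{\ii\phi})^mf_n\ot e_m$, $X_0=e^{-2\ii\phi}X$ and $D_n=(1+q)\la q^n-[\tau]$. By \eqref{eq:coaction},
\begin{align*}
Av_{n,m}&=\sqrt{q^m(1-q^{m+1})Q_{n+1}}\,v_{n+1,m+1}+(\la q^n-D_nq^m)v_{n,m}+\sqrt{q^{m-1}(1-q^m)Q_n}\,v_{n-1,m-1},\\
X_0v_{n,m}&=q^m\sqrt{qQ_{n+1}}\,v_{n+1,m}+D_n\sqrt{q^m(1-q^m)}\,v_{n,m-1}-\sqrt{(1-q^m)(1-q^{m-1})Q_n}\,v_{n-1,m-2}.
\end{align*}
So $A$ is a Jacobi operator, with entries tending to zero, on the closed span $\mathcal G_p$ of the $v_{n,m}$ with $m-n=p$. Let $\ell_n(y)$ be the ${}_2\varphi_1$-series in \eqref{eq:C} with $\om=\la yq^{-p}$. It is the multiple of the big $q$-Laguerre polynomial $P_n(-q\la y;-\la^2,q^p;q)$ with leading coefficient $\la^nq^{-\binom n2-np}/(-q\la^2)_n$. The recurrence relation of these polynomials \cite[\S14.11]{KLS} says that $\sum_nC^\la_{n,n+p}(\om)v_{n,n+p}$ solves $Av=yv$. For $p\geq0$ their orthogonality relations, together with completeness, say that
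\begin{equation}\label{eq:Corth}
\big(C^\la_{n,n+p}(\om)\big),\quad n\geq p_-,\quad \om\in\Om_{\la^2},\ l\geq-p,\quad\text{is an orthogonal matrix.}
\end{equation}
For $p<0$ the Jacobi matrix starts at $n=-p$, where the recurrence decouples. The $q$-Chu--Vandermonde sum gives $\ell_{-p}(y)=(-q\la y)_{-p}/(-q\la^2)_{-p}$, so
\begin{equation}\label{eq:divides}
(-q\la y)_{n-m}\ \text{ divides }\ \ell_n(y)\qquad\text{if } n>m.
\end{equation}
The quotients are multiples of $P_m(-q\om;q^{-p},-\la^2q^{-p};q)$. The normalized weight of the latter polynomials, supported on $y\in\la q^\N\cup\check\la q^\N$, is
\begin{equation}\label{eq:Cn0}
|\la y|\frac{(qy/\la,-q\la y,q^{n+1},-\la^2q^{n+1})_\infty}{(q,-\la yq^{n+1})_\infty\,\te(-\la^2)}=C^\la_{n,0}(\om)^2,\qquad n=-p.
\end{equation}
Hence \eqref{eq:Corth} holds for all $p$, and the $V_j^\om$ form an orthonormal basis with $AV_j^\om=\nu q^jV_j^\om$.

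The operator $X^*$ maps $\mathcal G_p$ into $\mathcal G_{p+1}$, where $A$ has simple spectrum. Since $X_0$ has a real matrix, \eqref{eq:sphere} gives $X^*V^\om_j=\pm\sqrt{Q(qy)}\,V^\om_{j+1}$. To find the sign, take the inner product with the first basis vector of $\mathcal G_{p+1}$. For $p<0$ use $X_0v_{n,0}=\sqrt{qQ_{n+1}}\,v_{n+1,0}$ and the positivity of $C^\la_{n,0}(\om)$. For $p\geq0$ use
\[
\sqrt{1-q^{p+1}}\,X_0v_{0,p+1}=q^{(p+1)/2}\la^{-1}(1+q\la A)v_{0,p},
\]
together with $1+q\la y>0$ and $\sgn C^\la_{0,p}(\om)=\sgn\la^p$. In both cases the sign is $+$. This proves (i).

For (ii) set $n=\infty$ in the formulas for $A$ and $X_0$. Then $A$ is the Jacobi operator of the Al-Salam--Carlitz polynomials \cite[\S14.24]{KLS}, whose normalized weight is the limit of \eqref{eq:Cn0} as $n\to\infty$. The recurrence coefficients converge as well. So the $E^\nu_{j,m}$ exist and are the entries of the normalized eigenvectors with $E^\nu_{j,0}>0$. The action of $X$ is found as in the case $p<0$.
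\end{proof}

The mirror image of (i) decomposes $\pi_\phi\ot H_\xi$ by means of the vectors
\[
\widetilde V_j^{\om'}=\sum_{m-k=j-l'}(-\ii)^me^{-\ii(2k-m)\phi}\,C^\xi_{k,m}(\om')\,e_m\ot f_k,\qquad \om'=\xi\nu'q^{l'}\in\Om_{\xi^2}.
\]

\subsection{$(\tau,\si)$-Clebsch--Gordan coefficients}
We need the following facts about the continuous dual $q$-Hahn polynomials
\begin{equation}\label{eq:cdqH}
p_n(u;a,b,c)=a^{-n}(ab)_n\sum_{j=0}^n\frac{(q^{-n},au^{\pm1})_j}{(q,ab)_j}\,q^j\,(acq^j)_{n-j},
\end{equation}
see \cite{AW}, \cite[\S14.3]{KLS}. They are symmetric in $a,b,c$, and
\begin{equation}\label{eq:rec}
\begin{split}
2\mu_up_n=p_{n+1}&+\big[(a+b+c)q^n+abcq^{n-1}(1-q^n-q^{n+1})\big]p_n\\
&+(1-q^n)(1-abq^{n-1})(1-acq^{n-1})(1-bcq^{n-1})p_{n-1}.
\end{split}
\end{equation}
For real parameters with $ab,ac,bc<1$ they are orthogonal, with squared norms $1/(q^{n+1},abq^n,acq^n,bcq^n)_\infty$, for the following measure. On $\Sigma_c=\{e^{\ii\vartheta}\mid0<\vartheta<\pi\}$ it has density
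\[
w(u;a,b,c)=\frac{(u^{\pm2})_\infty}{(au^{\pm1},bu^{\pm1},cu^{\pm1})_\infty}
\]
with respect to $d\vartheta/2\pi$. At each point $u=aq^j$ with $j\in\N$ and $|u|>1$ it has mass
\[
w(u;a,b,c)=\frac{(u^{-2})_\infty}{(q^{-j},au)_j\,(q,bu^{\pm1},cu^{\pm1})_\infty},
\]
and similarly for $b$ and $c$. We put $w=0$ at all other real $u$ with $|u|>1$.

From now on a pair $(\la,\xi)$ of nonzero real numbers determines
\[
a=\sq\xi/\la,\qquad a'=q/a=\sq\la/\xi,\qquad b=-\sq\la\xi .
\]
Replacing $\la$ by $\check\la$ interchanges $a$ and $b$, and replacing $\xi$ by $\check\xi$ interchanges $a'$ and $b$. Let $\la\in\La_\tau$, $\xi\in\La_\si$, and let $n,k\in\N\cup\{\infty\}$, not both infinite. With $d=k-n$ we define
\begin{align*}
w_d^{\la,\xi}(u)&=w(u;aq^{d_+},b,a'q^{d_-}),\\
\Pi^{\la,\xi}_{n,k}(u)&=\sqrt{(q^{n+1},-\la^2q^{n+1},q^{k+1},-\xi^2q^{k+1})_\infty}\;p_{\min(n,k)}(u;aq^{d_+},b,a'q^{d_-}).
\end{align*}
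All mass points lie in the finite set
\[
\Sigma_{\mathrm{pp}}=\{-\la\xi q^{j+\frac12}\mid\la\in\La_\tau,\ \xi\in\La_\si,\ j\in\N\}\setminus[-1,1].
\]
We equip $\Sigma=\Sigma_c\cup\Sigma_{\mathrm{pp}}$ with $d\vartheta/2\pi$ on $\Sigma_c$ and counting measure on $\Sigma_{\mathrm{pp}}$. So a statement that holds almost everywhere holds at every point of $\Sigma_{\mathrm{pp}}$.

\begin{prop}\label{prop:rho}
Let $d\in\Z\cup\{\pm\infty\}$. The closed span of the vectors $f_n\ot f_k$ with $k-n=d$ is invariant under $\rho$. The map $f_n\ot f_k\mapsto(w_d^{\la,\xi})^{1/2}\,\Pi^{\la,\xi}_{n,k}$ is a unitary from this span onto $L^2(\{u\in\Sigma\mid w_d^{\la,\xi}(u)>0\})$, and it turns $\rho$ into multiplication by $\mu_u$.
\end{prop}

\begin{proof}
By \eqref{eq:Drho}, $2\rho$ is a Jacobi operator on this span. Its diagonal entries are $\sq((1+q)\la\xi q^{n+k}-[\si]\la q^n-[\tau]\xi q^k)$, and the squares of its off-diagonal entries are $(1-q^n)(1+\la^2q^n)(1-q^k)(1+\xi^2q^k)$. These are the coefficients in \eqref{eq:rec} for the given degree and parameters.
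\end{proof}

It is often better to use $k$ or $n$ as the degree. Put $\Ga_d(a)=(-a)^{-d}q^{-\binom d2}(au^{\pm1})_d$ for $d\in\Z$, so that $\Ga_{-d}(a')=1/\Ga_d(a)$. Then
\begin{equation}\label{eq:gauge}
p_k(u;a,b,a'q^{-d})=\Ga_d(a)\,p_n(u;a',b,aq^d),\qquad n,k\in\N,\quad d=k-n.
\end{equation}
Indeed, by symmetry we may assume $d\geq0$. For $n=0$ only the last term of \eqref{eq:cdqH} survives on the left, and both sides satisfy the same recurrence in $n$. On $\Sigma_c$ the function $\Ga_d(a)$ has the sign of $(-a)^d$, and
\begin{equation}\label{eq:wgauge}
w_d^{\la,\xi}(u)=\Ga_{d_+}(a)^2\,w(u;a,b,a'q^{-d})=\Ga_{d_-}(a')^2\,w(u;a',b,aq^d).
\end{equation}

\subsection{Coupling schemes}
Let $N\geq2$, $\mathcal H=\pi_{\phi_1}\ot\dots\ot\pi_{\phi_N}$ and $0\leq j\leq N$. Using Proposition \ref{prop:CG} we decompose the product of the first $j$ factors into modules $H_\la$, starting at $\pi_{\phi_1}$ and adding one factor at a time. We decompose the product of the other factors into modules $H_\xi$, starting at $\pi_{\phi_N}$. An empty product is $\C f_\infty$. Then $\mathcal H$ is an orthogonal sum of subspaces as in Proposition \ref{prop:rho}. We call this decomposition \emph{scheme $j$}. A label $L$ of scheme $j$ consists of
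\begin{itemize}
\item $\la_1,\dots,\la_j\in\La_\tau$, and $\om_h=\la_{h-1}\la_hq^{l_h}\in\Om_{\la_{h-1}^2}$ for $1<h\leq j$;
\item $\xi_j,\dots,\xi_{N-1}\in\La_\si$, and $\om'_h=\xi_{h-1}\xi_hq^{l'_h}\in\Om_{\xi_h^2}$ for $j<h<N$;
\item an integer $d_j$ if $0<j<N$. We put $d_0=-\infty$ and $d_N=\infty$.
\end{itemize}
Its weight is $w_L=w_{d_j}^{\la_j,\xi_j}$, which for $j=0$ or $j=N$ does not depend on the choice of the missing $\la_0$ or $\xi_N$. Proposition \ref{prop:rho} gives a unitary
\[
\mathcal F_j:\mathcal H\to\bigoplus_LL^2(\{w_L>0\})
\]
that turns $\rho$ into multiplication by $\mu_u$. Since $\mu_u$ separates the points of $\Sigma$, there are unitary matrices $\mathcal R^{i,j}_u$, unique for almost every $u\in\Sigma$, such that
\[
(\mathcal F_iv)(u,L')=\sum_L\mathcal R^{i,j}_u(L',L)\,(\mathcal F_jv)(u,L),\qquad v\in\mathcal H.
\]
Their rows and columns are indexed by the labels of positive weight at $u$, and we put $\mathcal R^{i,j}_u(L',L)=0$ for the other labels. These entries are the \emph{coupling coefficients}. Up to relabeling and phases, schemes $1,2$ for $N=3$ give the eigenvectors $F,G$ of \cite[\S6]{G14}, and schemes $0,1,2$ for $N=2$ give the eigenvectors $\widetilde U,V,U$ of \cite[\S5]{G14}.

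\section{Coupling coefficients for three-fold tensor products}\label{sec:three}

We compare the two decompositions of $H_\la\ot\pi_\phi\ot H_\xi$. This requires a $q$-integral identity, which we state first.

\subsection{$q$-Meixner functions}
For $\ka\in\R\setminus\{0\}$ put $z_\pm=-\sq u^{\pm1}/\ka$ and
\[
\Phi_\ka(\om,\om';u)=(z_+,z_-)_\infty\rphis22{-1/\om,-1/\om'}{z_+,z_-}{z_+z_-\om\om'}.
\]
This is a multiple of the $q$-Meixner function of \cite{GK}. It is symmetric and entire in $\om,\om'$, and analytic in $u\neq0$. For real $\la,\xi$ with $\ka\la\xi>0$ we put $t=\ka\la/\xi$, $t'=\ka\xi/\la$ and
\[
F^{\la,\xi}_{n,k}(\om)=\frac{a^k\,(q^{k+1}\om/t)_\infty}{(-q\xi^2)_k}\;p_k(u;a,b,\sq\om/\ka)\rphis21{q^{-n},tq^{-k}/\om}{-q\la^2}{-q\om}.
\]
Note that interchanging $\la$ and $\xi$ interchanges $(a,t)$ and $(a',t')$.

\begin{thm}\label{thm:Erdelyi}
Let $\ka,\la,\xi\in\R$ with $\ka\la\xi>0$, $u\in\C\setminus\R$, $\om'\in\C$ and $n,k\in\N$. Then
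\[
\sum_{\om\in\Om_t}\frac{|\om|\,(-q\om)_\infty}{(\sq\om u^{\pm1}/\ka)_\infty}\,\Phi_\ka(\om,\om';u)\,F^{\la,\xi}_{n,k}(\om)
=\frac{(q)_\infty\,\te(-t)}{(a'u^{\pm1})_\infty}\,F^{\xi,\la}_{k,n}(\om').
\]
\end{thm}

The proof is in \S\ref{app:Erdelyi}. The sum is a multiple of a Jackson integral over $[-1,tq^{-k}]$, so it converges absolutely. The identity \cite[Theorem 6.6]{G14} corresponds to the values $\ka=\la\xi q^{n+k-m}$, $m\in\N$.

\subsection{Coupling coefficients}
Let $\la\in\La_\tau$, $\xi\in\La_\si$ and $r\in\Z$. We take $\ka=\la\xi q^r$, so $t=\la^2q^r$ and $t'=\xi^2q^r$. For $\om=\la\nu q^l\in\Om_{\la^2}$ and $\om'=\xi\nu'q^{l'}\in\Om_{\xi^2}$ put
\begin{equation}\label{eq:dd}
d=r-l,\qquad d'=l'-r,\qquad \Ga=\Ga_{d_+}(\sq\xi/\nu),\qquad \Ga'=\Ga_{d'_-}(\sq\la/\nu'),
\end{equation}
and define for $u\in\C\setminus\R$
\begin{equation}\label{eq:K}
K_r(\om,\om';u)=\frac{\sgn\ka^r}{(q)_\infty}\sqrt{\frac{|\om\om'|\,(-q\om,-q\om')_\infty}{\te(-t,-t')}}\;\frac{\Ga}{\Ga'}\,\frac{(a'u^{\pm1})_\infty}{(\sq\om u^{\pm1}/\ka)_\infty}\,\Phi_\ka(\om,\om';u).
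\end{equation}
In the following, terms in which $C$, $E$ or $\Pi$ has a negative index are zero.

\begin{lemma}\label{lem:K}
The function $K_r(\om,\om';\cdot)$ extends analytically to $\C\setminus\{0\}$. For $u\neq0$ and $k\geq d_+$,
\begin{equation}\label{eq:Kseries}
K_r(\om,\om';u)\,\Pi^{\nu,\xi}_{k-d,k}(u)=\sum_{n\in\N}C^\la_{n,m}(\om)\,C^\xi_{k,m}(\om')\,\Pi^{\la,\nu'}_{n,n+d'}(u),\qquad m=n+k-r.
\end{equation}
The series $\sum_n|C^\la_{n,m}(\om)\,\Pi^{\la,\nu'}_{n,n+d'}(u)|$ converges locally uniformly in $u\neq0$.
\end{lemma}

\begin{proof}
First let $u\notin\R$, and let $n,m,k\in\N$ with $n+k-m=r$. Put
\[
G(\om)=C^\la_{n,m}(\om)\,\Pi^{\nu,\xi}_{k-d,k}(u),\qquad G'(\om')=C^\xi_{k,m}(\om')\,\Pi^{\la,\nu'}_{n,n+d'}(u).
\]
We have $k-d=l+m-n$, and in \eqref{eq:C} we have $y/\la=q^k\om/t$. Apply \eqref{eq:gauge} to the pair $(\nu,\xi)$. It shows that $\Ga$ times the polynomial in $\Pi^{\nu,\xi}_{k-d,k}$ is $p_k(u;a,b,\sq\om/\ka)$, for both values of $\nu$. With \eqref{eq:C} and \eqref{eq:theta} this gives
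\begin{equation}\label{eq:GF}
\Ga\,G(\om)=Z\,\sgn\la^r\sqrt{\frac{|\om|\,(-q\om)_\infty}{\te(-t)}}\;F^{\la,\xi}_{n,k}(\om),
\end{equation}
where
\[
Z=\la^{-n}\xi^{-k}\sqrt{q^{\binom m2-\binom{r+1}2}\frac{(-q\la^2)_n(-q\xi^2)_k\,(q,-q\la^2,-q\xi^2)_\infty}{(q)_n(q)_m(q)_k}}.
\]
Identity \eqref{eq:GF} also holds if $k-d<0$, because then $F^{\la,\xi}_{n,k}(\om)=0$. For $\nu=\la$ this is due to the factor $(qy/\la)_\infty$, and for $\nu=\check\la$ it follows from \eqref{eq:divides} and $l\geq0$. The constant $Z$ is invariant under $(\la,n)\leftrightarrow(\xi,k)$. So \eqref{eq:GF} and its mirror image turn Theorem \ref{thm:Erdelyi} into
\[
G'(\om')=\sum_{\om\in\Om_{\la^2}}C^\la_{n,m}(\om)\,K_r(\om,\om';u)\,\Pi^{\nu,\xi}_{k-d,k}(u).
\]
Now fix $k$, and with it $p=m-n=k-r$. The function $\om\mapsto K_r(\om,\om';u)\Pi^{\nu,\xi}_{k-d,k}(u)$ is supported on the bounded set $l\geq-p$ and is $O(|\om|^{1/2})$ as $\om\to0$. Hence it is square summable, and inverting the orthogonal matrix \eqref{eq:Corth} gives \eqref{eq:Kseries} for $u\notin\R$.

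The sequence $x_n=C^\la_{n,n+p}(\om)$ is an eigenvector, for a nonzero eigenvalue, of a Jacobi matrix whose entries tend to zero. Therefore $\sup_{h\geq n}|x_h|\leq\varepsilon_n\sup_{h\geq n-1}|x_h|$ with $\varepsilon_n\to0$, and $x_n=O(\varepsilon^n)$ for every $\varepsilon>0$. By \eqref{eq:rec}, $\Pi^{\la,\nu'}_{n,n+d'}(u)$ grows at most exponentially in $n$, locally uniformly in $u$. This proves the last assertion. Since $|C^\xi_{k,m}|\leq1$, the right hand side of \eqref{eq:Kseries} is analytic on $\C\setminus\{0\}$. For $k=d_+$ the factor $\Pi^{\nu,\xi}_{k-d,k}$ is a nonzero constant. So all singularities of $K_r$ are removable, and \eqref{eq:Kseries} holds for all $u\neq0$.
\end{proof}

For $u\in\Sigma$ we can now define the real number
\begin{equation}\label{eq:R}
R_r^{\la,\xi}(\om,\om';u)=\sqrt{w_{d'}^{\la,\nu'}(u)\big/w_d^{\nu,\xi}(u)}\;K_r(\om,\om';u),
\end{equation}
which we take to be $0$ if $w_d^{\nu,\xi}(u)=0$. On $\Sigma_c$ it follows from \eqref{eq:wgauge} that $R_r^{\la,\xi}=\sgn(\ka^r\Ga\Ga')\,M_r^{\la,\xi}$, where
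\begin{equation}\label{eq:M}
M_r^{\la,\xi}(\om,\om';u)=\frac1{(q)_\infty}\sqrt{\frac{|\om\om'|\,(-q\om,-q\om')_\infty\,\te(au^{\pm1})}{(\sq\om u^{\pm1}/\ka,\sq\om'u^{\pm1}/\ka)_\infty\,\te(-t,-t')}}\;\Phi_\ka(\om,\om';u)
\end{equation}
is the normalized $q$-Meixner function of \cite[Theorem 6.4]{G14}.

\begin{thm}\label{thm:three}
In $H_\la\ot\pi_\phi\ot H_\xi$ consider the subspace spanned by the $V_j^\om\ot f_k$ with $k-j=d$, and the subspace spanned by the $f_n\ot\widetilde V_{j'}^{\om'}$ with $j'-n=d'$. The coupling coefficient from the first to the second is zero unless $d+d'=l'-l$. In that case it equals
\[
e^{2\ii r\phi}\,R_r^{\la,\xi}(\om,\om';u),\qquad r=d+l,
\]
on $\Sigma_c$ and on $\Sigma_{\mathrm{pp}}$.
\end{thm}

\begin{proof}
Let $\mathcal F$ and $\mathcal F'$ be the orthogonal projections onto the two subspaces, followed by the unitaries of Proposition \ref{prop:rho}. Let $v=V_j^\om\ot f_k$ with $k-j=d$, and put $r=d+l$. The vectors $v$ and $f_n\ot\widetilde V_{n+d'}^{\om'}$ have a basis vector $f_n\ot e_m\ot f_k$ in common only if $m=n+k-r$ and $d'=l'-r$. Their inner product is then $e^{2\ii r\phi}C^\la_{n,m}(\om)C^\xi_{k,m}(\om')$. Lemma \ref{lem:K} gives
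\[
(\mathcal F'v)(u)=e^{2\ii r\phi}\,w_{d'}^{\la,\nu'}(u)^{1/2}\,K_r(\om,\om';u)\,\Pi^{\nu,\xi}_{j,k}(u).
\]
If $w_d^{\nu,\xi}(u)>0$, this is $e^{2\ii r\phi}R_r^{\la,\xi}(\om,\om';u)(\mathcal Fv)(u)$. If $w_d^{\nu,\xi}(u)=0$, then $u\in\Sigma_{\mathrm{pp}}$ and $v$ is orthogonal to the $\mu_u$-eigenspace of $\rho$, so $(\mathcal F'v)(u)=0$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[(i)]
\item In \cite{G14} the kernel is identified by checking its orthogonality and the case $k=m=0$ of the defining relations. The argument above covers all $n,m,k$, and it uses neither \cite[Theorem 6.4]{G14} nor the orthogonality of the $q$-Meixner functions.
\item The discrete spectrum behaves differently from the continuous spectrum. Let $u=-\la_*\xi_*q^{j+1/2}\in\Sigma_{\mathrm{pp}}$. The weight at $u$ is positive for the pair $(\la_*,\xi_*)$ and all $d$, for $(\la_*,\check\xi_*)$ and $d\geq-j$, for $(\check\la_*,\xi_*)$ and $d\leq j$, and in no other case. So for $(\la,\xi)=(\check\la_*,\check\xi_*)$ only $\om=-q^l$ and $\om'=-q^{l'}$ with $0\leq l,l'\leq r+j$ occur, and $R_r^{\la,\xi}$ is a finite orthogonal matrix. Here $z_-=q^{-r-j}$, so by \eqref{eq:Phi1} its entries are multiples of quantum $q$-Krawtchouk polynomials.
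\end{enumerate}
\end{remark}

\section{Coupling coefficients for $N$-fold tensor products}\label{sec:N}

Theorem \ref{thm:three} moves an interior factor from the right group to the left group. We obtain the corresponding step for the last factor as a limit, and then combine the steps.

\subsection{Al-Salam--Carlitz II functions}
For $d\in\Z$, $u\in\C\setminus\R$ and $\om\in-q^\Z\cup\la^2q^\Z$ we define $I(\om,d)=I^{\la,\xi}(\om,d;u)$ by
\begin{equation}\label{eq:Ineg}
\sum_{l\in\Z}I(-q^l,d)\,x^l=\frac{(aq^dx)_\infty}{(xu^{\pm1})_\infty}\qquad\text{near }x=0,
\end{equation}
so that $I(\om,d)=0$ for $\om<-1$, and by
\begin{equation}\label{eq:Ipos}
I(\om,d)=\frac{\te(-\la^{-2})\,(a')^{-l}(-\om)^d}{(q,a'q^{-d}u^{\pm1})_\infty}\rphis21{a'q^{-d}u,a'q^{-d}/u}{0}{-\frac1\om},\qquad \om=\la^2q^l.
\end{equation}
The ${}_2\varphi_1$-series is continued analytically along the negative axis. Up to normalization these are the functions $P_l$ and $Q_l$ of \cite[\S5.1]{G14}. For $\om=\la\nu q^l\in\Om_{\la^2}$ put
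\[
K_\infty(\om,d;u)=\sqrt{\frac{q^d\,|\om|}{(-q\om)_\infty\,\te(-\la^2,-\xi^{-2})}}\;\frac{(a'u^{\pm1},\sq\xi u^{\pm1}/\nu)_\infty}{\Ga_{d_-}(a')}\,I(\om,d).
\]
The next lemma is proved in \S\ref{app:limit}.

\begin{lemma}\label{lem:limit}
For $u\in\C\setminus\R$ we have $\lim_{r\to\infty}K_r(\om,\xi^2q^{r+d};u)=K_\infty(\om,d;u)$.
\end{lemma}

\subsection{Coupling coefficients}

\begin{prop}\label{prop:S}
The function $K_\infty(\om,d;\cdot)$ extends analytically to $\C\setminus\{0\}$. For $u\in\Sigma$ put
\[
S^{\la,\xi}(\om,d;u)=\sqrt{w_d^{\la,\xi}(u)\big/w_\infty^{\nu,\xi}(u)}\;K_\infty(\om,d;u),
\]
or $0$ if $w_\infty^{\nu,\xi}(u)=0$. This number is real. In $H_\la\ot\pi_\phi=\bigoplus_{\xi\in\La_\si}H_\la\ot H_\xi$, the coupling coefficient from the span of the $V_j^\om$, $j\in\N$, to the span of the $f_n\ot f_{n+d}\in H_\la\ot H_\xi$ equals $e^{-2\ii d\phi}S^{\la,\xi}(\om,d;u)$.
\end{prop}

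\begin{proof}
Fix $j\in\N$ and $u\notin\R$. In \eqref{eq:Kseries} take $r=k-j+l$ and $\om'=\xi^2q^{r+d}$, and let $k\to\infty$. Then $m=n+j-l$. On the right only the factor $C^\xi_{k,m}(\om')$ depends on $k$. It is bounded by $1$ and tends to $E^\xi_{n+d,m}$. By Lemmas \ref{lem:K} and \ref{lem:limit} and dominated convergence,
\[
K_\infty(\om,d;u)\,\Pi^{\nu,\xi}_{j,\infty}(u)=\sum_{n\in\N}C^\la_{n,m}(\om)\,E^\xi_{n+d,m}\,\Pi^{\la,\xi}_{n,n+d}(u).
\]
The right hand side is analytic in $u\neq0$ and real on $\Sigma$, so the case $j=0$ gives the continuation. By Proposition \ref{prop:CG}(i) and the mirror image of (ii),
\[
\langle V_j^\om,f_n\ot f_{n+d}\rangle=e^{-2\ii d\phi}\,C^\la_{n,m}(\om)\,E^\xi_{n+d,m}.
\]
The proof ends like that of Theorem \ref{thm:three}.
\end{proof}

On $\Sigma_c$ formula \eqref{eq:wgauge} gives
\begin{equation}\label{eq:Sc}
S^{\la,\xi}(\om,d;u)=\sgn(-a)^{d_-}\sqrt{\frac{q^d\,|\om|\;\te(au^{\pm1},\sq\xi u^{\pm1}/\nu)}{(-q\om,aq^du^{\pm1})_\infty\,\te(-\la^2,-\xi^{-2})}}\;I^{\la,\xi}(\om,d;u).
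\end{equation}
We come to the main result.

\begin{thm}\label{thm:main}
Let $N\geq2$, $\tau,\si,\phi_1,\dots,\phi_N\in\R$ and $0\leq i<j\leq N$. Let $L'$ and $L$ be labels of schemes $i$ and $j$. The coupling coefficient $\mathcal R^{i,j}_u(L',L)$ is zero unless $L'$ and $L$ agree in all entries $\la_h,\om_h,\xi_h,\om'_h$ that occur in both. If they agree, then almost everywhere on $\Sigma_c$ and everywhere on $\Sigma_{\mathrm{pp}}$,
\begin{equation}\label{eq:main}
\mathcal R^{i,j}_u(L',L)=\sum_{d_{i+1},\dots,d_{j-1}}\ \prod_{h=i+1}^je^{2\ii r_h\phi_h}R_h .
\end{equation}
The sum is over the integer solutions of
\begin{equation}\label{eq:constraint}
d_{h-1}+d_h=l'_h-l_h,\qquad i<h\leq j,\quad h\neq1,N,
\end{equation}
and
\begin{align*}
r_1&=d_1,& R_1&=S^{\xi_1,\la_1}(\om'_1,-d_1;u),\\
r_h&=d_h+l_h,& R_h&=R_{r_h}^{\la_{h-1},\xi_h}(\om_h,\om'_h;u)\qquad(1<h<N),\\
r_N&=-d_{N-1},& R_N&=S^{\la_{N-1},\xi_{N-1}}(\om_N,d_{N-1};u).
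\end{align*}
If $(i,j)\neq(0,N)$, the sum has at most one term. If $(i,j)=(0,N)$, it is a single absolutely convergent sum over $d_1\in\Z$.
\end{thm}

\begin{proof}
Schemes $h-1$ and $h$ decompose the first $h-1$ factors in the same way, and also the last $N-h$ factors. So $\mathcal R_u^{h-1,h}$ is diagonal in the entries $\la_g,\om_g$ $(g<h)$, $\xi_g$ $(g\geq h)$ and $\om'_g$ $(g>h)$. For $1<h<N$ each block belongs to a copy of $H_{\la_{h-1}}\ot\pi_{\phi_h}\ot H_{\xi_h}$. By Theorem \ref{thm:three} its entries are $e^{2\ii r_h\phi_h}R_h$ if $d_{h-1}+d_h=l'_h-l_h$, and zero otherwise. For $h=N$ the entries are given by Proposition \ref{prop:S}. By the mirror image of that proposition $\mathcal R_u^{1,0}$ has entries $e^{-2\ii d_1\phi_1}R_1$, and $\mathcal R_u^{0,1}$ is its adjoint.

Now expand $\mathcal R_u^{i,j}=\mathcal R_u^{i,i+1}\cdots\mathcal R_u^{j-1,j}$. In a nonzero term every intermediate label takes its entries $\la_g,\om_g$ from $L$ and its entries $\xi_g,\om'_g$ from $L'$. Only the integers $d_h$ remain to be summed, which gives \eqref{eq:main}. If $i>0$ they are determined by $d_i$ through \eqref{eq:constraint}, and if $j<N$ by $d_j$. Otherwise they are determined by $d_1$, and $d_1\mapsto d_{N-1}$ is a bijection of $\Z$. By unitarity $R_1$ and $R_N$ are then square summable in $d_1$, and the other factors are bounded by $1$.
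\end{proof}

The case $(i,j)=(1,N-1)$ leads to $q$-Meixner functions in $N-2$ variables. Fix $\la_1\in\La_\tau$ and $\xi_{N-1}\in\La_\si$. Let $\boldsymbol\om=(\om_2,\dots,\om_{N-1})$ and $\boldsymbol\om'=(\om'_2,\dots,\om'_{N-1})$ run over all sequences that occur in labels with these entries. They determine the other $\la_h$ and $\xi_h$.

\begin{cor}\label{cor:multi}
Let $N\geq3$. For $r\in\Z$ define
\[
\mathbf M_r(\boldsymbol\om,\boldsymbol\om')=\prod_{h=2}^{N-1}M_{r_h}^{\la_{h-1},\xi_h}(\om_h,\om'_h;u),\qquad
(-1)^hr_h=r-\sum_{1<g<h}(-1)^gl_g-\sum_{h<g<N}(-1)^gl'_g .
\]
For almost every $u\in\Sigma_c$, the functions $\boldsymbol\om\mapsto\mathbf M_r(\boldsymbol\om,\boldsymbol\om')$ form an orthonormal basis of the space of square summable functions of $\boldsymbol\om$.
\end{cor}

\begin{proof}
On $\Sigma_c$ the ratio of $e^{2\ii r_h\phi_h}R_h$ and $M_{r_h}^{\la_{h-1},\xi_h}$ is a unimodular function of the label in scheme $h-1$, times one of the label in scheme $h$. So each $\mathcal R_u^{h-1,h}$ stays unitary if these ratios are omitted, and so does their product. By \eqref{eq:constraint} the integer
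\[
r=(-1)^hd_h+\sum_{1<g\leq h}(-1)^gl_g+\sum_{h<g<N}(-1)^gl'_g
\]
is the same for $h=1,\dots,N-1$. Hence the product is block diagonal with respect to $(\la_1,\xi_{N-1},r)$, and its blocks are the matrices $\mathbf M_r$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[(i)]
\item The functions $\mathbf M_r$ are the counterparts, for finite $\tau,\si$, of the multivariate $q$-Bessel functions of \cite{G18}. They are self-dual: by \eqref{eq:M} they are invariant under the mirror symmetry combined with $r\mapsto(-1)^{N+1}r$.
\item Any other bracketing of $\mathcal H$ has an outermost bracket that separates the first $j$ factors from the rest. It differs from scheme $j$ only in the way these two groups are decomposed into modules $H_\la$ and $H_\xi$. The resulting transition does not depend on $u$, and we do not compute it here.
\end{enumerate}
\end{remark}

\section{Coupling coefficients for two-fold tensor products}\label{sec:two}

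For $N=2$ the sum in Theorem \ref{thm:main} is the coefficient called $T$ at the end of \cite[\S5]{G14}, now with arbitrary $\phi_1,\phi_2$. We identify it on the continuous spectrum.

\subsection{$q$-Whittaker functions}
For $u,\zeta\in\C\setminus\{0\}$ consider the equations
\begin{equation}\label{eq:Toda}
\begin{split}
(1+q\om)W(q\om,\om')+\zeta^{-1}(1+q\om')W(\om/q,q\om')+W(\om,\om'/q)&=(u+u^{-1}+\zeta^{-1})\,W(\om,\om'),\\
(1+q\om')W(\om,q\om')+\zeta\,(1+q\om)W(q\om,\om'/q)+W(\om/q,\om')&=(u+u^{-1}+\zeta)\,W(\om,\om').
\end{split}
\end{equation}
These are the eigenvalue equations of the $q$-Toda chain for $\mathrm{GL}(3)$, with the centre of mass removed and with spectral variables $x=(u,u^{-1},\zeta^{-1})$. Their solutions are called $q$-Whittaker functions, see \cite{Et}, \cite{GLO}.

Let $P_\mu=P_\mu(x;q,0)$ be the Macdonald polynomials in three variables at $t=0$, extended to all integers $\mu_1\geq\mu_2\geq\mu_3$ by $P_{\mu+(1,1,1)}=x_1x_2x_3P_\mu$. With $\mu_0=\infty$, $\mu_4=-\infty$ and the standard basis $\epsilon_h$ of $\Z^3$, the Pieri rules \cite[Ch.~VI, \S6]{Mac} read
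\[
\sum_hx_h\,P_\mu=\sum_h(1-q^{\mu_{h-1}-\mu_h})P_{\mu+\epsilon_h},\qquad
\sum_hx_h^{-1}P_\mu=\sum_h(1-q^{\mu_h-\mu_{h+1}})P_{\mu-\epsilon_h}.
\]
They say that $W(-q^l,-q^{l'})=P_{(l,0,-l')}(x)/((q)_l(q)_{l'})$, extended by zero to $l<0$ or $l'<0$, solves \eqref{eq:Toda}. By induction on $l+l'$, a solution on this lattice that vanishes for $l<0$ or $l'<0$ is determined by its value at $l=l'=0$.

\subsection{Coupling coefficients}
We write the labels of schemes $2$ and $0$ as $L=(\la,\om)$ and $L'=(\xi,\om')$, where $\la=\la_1$, $\xi=\xi_1$, $\om=\la\nu q^l$ and $\om'=\xi\nu'q^{l'}$.

\begin{thm}\label{thm:Whittaker}
Let $N=2$ and $\zeta=e^{2\ii(\phi_1-\phi_2)}$. For almost every $u\in\Sigma_c$,
\[
\mathcal R_u^{0,2}(L',L)=\sqrt{\frac{|\om\om'|\;\te(au^{\pm1},\sq\xi u^{\pm1}/\nu,\sq\la u^{\pm1}/\nu')}{(-q\om,-q\om')_\infty\;\te(-\la^{\pm2},-\xi^{\pm2})}}\;W(\om,\om'),
\]
where
\begin{equation}\label{eq:W}
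W(\om,\om')=\sum_{d\in\Z}(-a\zeta)^dq^{\binom d2}\,I^{\la,\xi}(\om,d;u)\,I^{\xi,\la}(\om',-d;u)
\end{equation}
satisfies \eqref{eq:Toda} for all $\om\in-q^\Z\cup\la^2q^\Z$ and $\om'\in-q^\Z\cup\xi^2q^\Z$. For $l,l'\in\N$,
\[
W(-q^l,-q^{l'})=\frac{(q)_\infty\,\te(a\zeta)}{(q)_l\,(q)_{l'}}\;P_{(l,0,-l')}(u,u^{-1},\zeta^{-1};q,0).
\]
\end{thm}

\begin{proof}
The first formula follows from Theorem \ref{thm:main}, \eqref{eq:Sc} and
\begin{equation}\label{eq:gauss}
(aq^du^{\pm1},a'q^{-d}u^{\pm1})_\infty=a^{-2d}q^{-2\binom d2}\,\te(au^{\pm1}).
\end{equation}

Write $I=I^{\la,\xi}$ and $I'=I^{\xi,\la}$. Let $s$ and $s'$ be the operators that replace $\om$ by $\om/q$ and $\om'$ by $\om'/q$. We claim that
\begin{equation}\label{eq:contig}
I(\om,d)=(1-aq^ds)I(\om,d+1),\qquad -\om I(\om,d)=(1-2\mu_us+s^2)I(\om,d+1).
\end{equation}
For $\om<0$ this is read off from \eqref{eq:Ineg}, where $s$ acts as multiplication by $x$ and $-\om$ as $x\mapsto qx$. For $\om>1$ formula \eqref{eq:Ipos} is a constant multiple of
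\[
(a')^{-l}\sum_{g\leq d}\frac{(-\om)^g}{(q)_{d-g}\,(a'q^{-g}u^{\pm1})_\infty},
\]
and $s$ multiplies the $g$th term by $a'q^{-g}$. So \eqref{eq:contig} holds termwise. After division by $(a')^{-l}$ these are identities between analytic functions of $\om$, so they hold for all $\om>0$.

Put $\chi_d=(-a\zeta)^dq^{\binom d2}$ and
\[
W_1=\sum_d\chi_d\,I(\om,d+1)I'(\om',-d),\qquad W_2=\sum_d\chi_d\,I(\om,d)I'(\om',1-d).
\]
For almost every $u$ the sequence $d\mapsto S^{\la,\xi}(\om,d;u)$ is square summable, by unitarity. By \eqref{eq:Sc}, $|I(\om,d)|$ is therefore $q^{-d/2}|(aq^du)_\infty|$ times a square summable sequence, and similarly for $I'$. Since $|1-cu|\geq|\operatorname{Im}u|$ for real $c$, it follows from \eqref{eq:gauss} and the Cauchy--Schwarz inequality that $W,W_1,W_2$ converge absolutely.

From \eqref{eq:contig}, its mirror image and $\chi_{d+1}=-a\zeta q^d\chi_d$ we get
\begin{align*}
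W&=W_1+\zeta^{-1}sW_2,& -\om W&=(1-2\mu_us+s^2)W_1,\\
W&=W_2+\zeta s'W_1,& -\om'W&=(1-2\mu_us'+s'^2)W_2.
\end{align*}
Subtracting within each line gives
\[
s^{-1}(1+\om)W=\zeta^{-1}W_2+(2\mu_u-s)W_1,\qquad s'^{-1}(1+\om')W=\zeta W_1+(2\mu_u-s')W_2.
\]
So the left hand side of the first equation in \eqref{eq:Toda} is
\begin{align*}
s^{-1}(1+\om)W+\zeta^{-1}ss'^{-1}(1+\om')W+s'W
&=2\mu_u(W_1+\zeta^{-1}sW_2)+\zeta^{-1}W_2+s'(W-\zeta^{-1}sW_2)\\
&=2\mu_uW+\zeta^{-1}(W_2+\zeta s'W_1)=(2\mu_u+\zeta^{-1})W.
\end{align*}
The second equation follows by interchanging $(\om,s,W_1,\zeta)$ and $(\om',s',W_2,\zeta^{-1})$.

Finally, $W$ vanishes if $\om<-1$ or $\om'<-1$, and $W(-1,-1)=\sum_d\chi_d=(q)_\infty\te(a\zeta)$ by Jacobi's triple product identity. The uniqueness noted above gives the last formula.
\end{proof}

\begin{remark}
Formula \eqref{eq:W} resembles the integral of Vinogradov and Takhtadzhyan \cite{VT}, which expresses a $\mathrm{GL}(3)$ Whittaker function through a product of two Bessel functions. The unitarity of $\mathcal R_u^{0,2}$ is an orthogonality relation for $q$-Whittaker functions in which the spectral variables are fixed: one sums over $(\la,\om)$, and $(\xi,\om')$ plays the role of the degree.
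\end{remark}

\appendix
\section{$q$-Integral evaluations and limits}

The transformations of Jackson and Heine \cite[(III.4), (III.1)]{GR} give
\begin{align}
\Phi_\ka(\om,\om';u)&=(-z_+\om,z_-)_\infty\rphis21{-1/\om,-z_-\om'}{z_-}{-z_+\om}\label{eq:Phi1}\\
&=(-1/\om,z_+z_-\om\om')_\infty\rphis21{-z_+\om,-z_-\om}{z_+z_-\om\om'}{-\frac1\om}.\label{eq:Phi2}
\end{align}
Both right hand sides are understood as analytic continuations.

\subsection{Proof of Theorem \ref{thm:Erdelyi}}\label{app:Erdelyi}
Define
\[
(\mathcal Mf)(\om')=\frac{(a'u^{\pm1})_\infty}{(q)_\infty\te(-t)}\sum_{\om\in\Om_t}\frac{|\om|\,(-q\om)_\infty}{(-z_+\om,-z_-\om)_\infty}\,\Phi_\ka(\om,\om';u)f(\om).
\]
We must show that $\mathcal MF^{\la,\xi}_{n,k}=F^{\xi,\la}_{k,n}$. We expand both functions in
\[
g_d(\om)=(q^{d+1}\om/t)_\infty,\qquad g'_d(\om')=(q^{d+1}\om'/t')_\infty,\qquad d\in\Z.
\]

\emph{Step 1: the transform of $g_d$.} For $t_1\in tq^\Z$, formula \cite[(2.10.20)]{GR} reads
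\[
\sum_{\om\in\Om_t}|\om|\frac{(-q\om,q\om/t_1)_\infty}{(-z_+\om,-z_-\om)_\infty}=\frac{(q,-z_+z_-t_1)_\infty\,\te(-t_1)}{(z_+,z_-,-z_+t_1,-z_-t_1)_\infty},
\]
and it is valid for all nonreal $z_\pm$. For $|z_+\om'|<1$ insert $\Phi_\ka$ in the form \eqref{eq:Phi1} with $\om\leftrightarrow\om'$, and sum termwise, with $z_-q^h$ in place of $z_-$ in the $h$th term. What remains is a multiple of ${}_2\varphi_1(-1/\om',-z_-t_1;-z_+z_-t_1;q,-z_+\om')$, and the $q$-Gauss sum gives
\[
\sum_{\om\in\Om_t}|\om|\frac{(-q\om,q\om/t_1)_\infty}{(-z_+\om,-z_-\om)_\infty}\Phi_\ka(\om,\om';u)=\frac{(q,z_+z_-t_1\om')_\infty\,\te(-t_1)}{(-z_+t_1,-z_-t_1)_\infty}.
\]
Both sides are entire in $\om'$, so this holds for all $\om'$. It is the case $m=0$ of \cite[Proposition 6.1]{G14}. Take $t_1=tq^{-d}$, and use $z_+z_-=q/tt'$, $-z_\pm t=a'u^{\pm1}$, $t/a'=t'/a$ and \eqref{eq:theta}. The result is
\begin{equation}\label{eq:Weber}
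\mathcal Mg_d=\frac{(-t'/a)^d}{\Ga_d(a)}\,g'_{-d},\qquad d\in\Z.
\end{equation}

\emph{Step 2: an expansion of $p_k$.} Let $\hat p_k(c)=p_k(u;a,b,c)/(q,ab)_k$ and $(\partial f)(c)=(f(c)-f(qc))/c$. Applying $\partial$ termwise to \eqref{eq:cdqH} gives $\partial\hat p_k(c)=-\hat p_{k-1}(qc)$, and hence
\[
\partial^m\hat p_k(c)=(-1)^mq^{\binom m2}\hat p_{k-m}(q^mc).
\]
Every polynomial $f$ satisfies the $q$-Taylor formula
\[
f(c)=\sum_{m\geq0}\frac{(\partial^mf)(c_0)}{(q)_m}\prod_{h=0}^{m-1}(c-c_0q^h).
\]
We apply it to $\hat p_k$ with $c=\sq\om/\ka=a'\om/t$, $c_0=a'q^{i-k}$ and $m=k-j$. For every $i\in\Z$ this gives
\begin{equation}\label{eq:Taylor}
\hat p_k(\sq\om/\ka)\,g_{k-i}(\om)=\sum_{j=0}^k\frac{a^{j-k}q^{(k-j)(i-j)}}{(q)_{k-j}}\,\hat p_j(a'q^{i-j})\,g_{j-i}(\om).
\end{equation}

\emph{Step 3: a symmetric double sum.} In the $i$th term of the ${}_2\varphi_1$-series in $F^{\la,\xi}_{n,k}$ we have
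\[
(tq^{-k}/\om)_i\,(-q\om)^i\,g_k(\om)=t^iq^{\binom{i+1}2-ki}\,g_{k-i}(\om).
\]
Use \eqref{eq:Taylor}, $ab=-q\xi^2$ and $(q)_k/(q)_{k-j}=(-1)^jq^{kj-\binom j2}(q^{-k})_j$. This yields
\begin{equation}\label{eq:double}
F^{\la,\xi}_{n,k}=\sum_{i=0}^n\sum_{j=0}^k\frac{(q^{-n})_i\,(q^{-k})_j\;q^{\binom{i+1}2+\binom{j+1}2-ij}}{(q,-q\la^2)_i\,(q,-q\xi^2)_j}\;t^i(-a)^j\,p_j(u;a,b,a'q^{i-j})\,g_{j-i}.
\end{equation}
The fraction is invariant under $(\la,n,i)\leftrightarrow(\xi,k,j)$. By \eqref{eq:Weber} and \eqref{eq:gauge}, both with $d=j-i$, and since $at/t'=a'$,
\[
\mathcal M\big[t^i(-a)^j\,p_j(u;a,b,a'q^{i-j})\,g_{j-i}\big]=(t')^j(-a')^i\,p_i(u;a',b,aq^{j-i})\,g'_{i-j}.
\]
So $\mathcal M$ maps \eqref{eq:double} term by term to the same expansion of $F^{\xi,\la}_{k,n}$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}\label{app:limit}
Let $\om'=\xi^2q^{r+d}$ and $p=r-l$. In \eqref{eq:K} we then have $\Ga'=\Ga_{d_-}(a')$. As $r\to\infty$, $(-q\om')_\infty\to1$ and
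\[
\Ga\sim(-\nu/\xi)^pq^{-p^2/2}(\sq\xi u^{\pm1}/\nu)_\infty,
\]
while \eqref{eq:theta} gives
\[
\sgn\ka^r\sqrt{\frac{\om'}{\te(-t,-t')}}=(\la\xi)^rq^{r^2/2}\sqrt{\frac{q^d}{\te(-\la^2,-\xi^{-2})}}.
\]
So the lemma is equivalent to
\begin{equation}\label{eq:toshow}
\lim_{r\to\infty}(\la\xi)^lq^{l^2/2}(-\om)^p\,\frac{\Phi_\ka(\om,\om';u)}{(-z_+\om,-z_-\om)_\infty}=\frac{(q)_\infty}{(-q\om)_\infty}\,I(\om,d).
\end{equation}

Let $\om=-q^l$. By \eqref{eq:Phi1} the expression on the left is
\[
\ka^lq^{-l^2/2}(z_-)_l\rphis21{q^{-l},aq^d/u}{z_-}{u^2z_-q^l}.
\]
Since $z_-=-\sqrt q/(u\ka)\to\infty$, this finite sum tends to
\[
(q)_l\sum_{h=0}^l\frac{(aq^d/u)_h\,u^{2h-l}}{(q)_h(q)_{l-h}},
\]
which is $(q)_lI(\om,d)$ by \eqref{eq:Ineg} and the $q$-binomial theorem.

Let $\om=\la^2q^l$. Then $-z_\pm\om=a'q^{-p}u^{\pm1}$ and $z_+z_-\om\om'=q^{1+d-p}$. For $p\geq d$ the first $p-d$ terms of \eqref{eq:Phi2} vanish. Shifting the summation index turns the expression on the left of \eqref{eq:toshow} into
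\[
(\la\xi)^lq^{l^2/2}(-\om)^d\,\frac{(-1/\om,q^{1+p-d})_\infty}{(a'q^{-d}u^{\pm1})_\infty}\rphis21{a'q^{-d}u,a'q^{-d}/u}{q^{1+p-d}}{-\frac1\om}.
\]
By \cite[(III.4)]{GR} the continued ${}_2\varphi_1$-function is continuous in its lower parameter at $0$, so we may let $p\to\infty$. Finally, \eqref{eq:theta} gives
\[
(\la\xi)^lq^{l^2/2}(-1/\om,-q\om)_\infty=(a')^{-l}\,\te(-\la^{-2}),
\]
and comparison with \eqref{eq:Ipos} proves \eqref{eq:toshow}. \qed

\end{document}
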